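\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{de}{Definition}
\theoremstyle{remark}
\newtheorem{rk}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator*{\supess}{ess\,sup}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}
\def\R{\mathbb R}\def\C{\mathbb C}\def\Z{\mathbb Z}\def\T{\mathbb T}
\def\a{\alpha}\def\e{\epsilon}\def\la{\lambda}
\newcommand{\av}[1]{\frac1{|#1|}\int_{#1}}

\begin{document}
\title{\bf Adams inequalities with exact growth condition\\ for singular integrals on $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the Adams inequality of order zero, where the potential is a singular integral $T$ and the function $f$ is bounded. For every Fourier multiplier homogeneous of degree zero, with no regularity assumed, the limit $A=\lim_{p\to\infty}\|T\|_p/p$ exists, $1/A$ is the sharp exponential constant, and the inequality holds at this constant with the weight $1-|f|$. We deduce a sharp O'Neil inequality and the bound $\|T\|_p\le(p+3)A+7\|T\|_2$. For smooth kernels we find the exact growth condition and show that $\|T\|_p=Ap+O(1)$. In general $A$ is strictly larger than the constant given by Adams' formula.
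\end{abstract}

\section{Introduction and main results}

Let $0<\a<n$, and let $T$ be the convolution with $g(x^*)|x|^{\a-n}$, where $x^*=x/|x|$ and $g$ is Lipschitz on $S^{n-1}$. The Adams inequality with exact growth condition states that
\begin{equation}\label{qin}
\int_{\R^n}\frac{\exp_{\lceil\frac n\a-2\rceil}\big[A_g^{-1}|Tf|^{\frac n{n-\a}}\big]}{1+|Tf|^{\frac n{n-\a}}}\,dx\le C\|Tf\|_{n/\a}^{n/\a}
\end{equation}
for compactly supported $f$ with $\|f\|_{n/\a}\le1$. Here $\exp_N(t)=e^t-\sum_{j=0}^Nt^j/j!$ and
\begin{equation}\label{Ag}
A_g=\frac1n\int_{S^{n-1}}|g(x^*)|^{\frac n{n-\a}}dx^*.
\end{equation}
This is a theorem of Qin [Q], who also showed that for regular kernels neither the constant $A_g^{-1}$ nor the denominator can be improved. The constant goes back to Adams [A] and Fontana--Morpurgo [FM], and the denominator to Ibrahim--Masmoudi--Nakanishi [IMN] and Masmoudi--Sani [MS]. Morpurgo and Qin [MQ] extended \eqref{qin} to metric measure spaces.

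These results leave out the order $\a=0$. There $T$ is a singular integral and the norm condition is $|f|\le1$. That $e^{\la|Tf|}$ is locally integrable for small $\la$ is classical, but the sharp inequality has been known only for special operators. For the Hilbert transform the critical constant is $\pi/2$ (Zygmund [Z]). For the Beurling transform $S$ it is $1$ (Astala [As]), and Astala, Iwaniec, Prause and Saksman [AIPS] proved the endpoint inequality
\begin{equation}\label{aips}
\int_{\mathbb D}(1-|f|)\,e^{|f|+\re Sf}\,dx\le\pi,\qquad |f|\le\chi_{\mathbb D}.
\end{equation}
Martingale methods give sharp estimates for first and second order Riesz transforms and related multipliers, see [GMS], [BO].

The situation is similar for the norm $\|T\|_p$ of $T$ on $L^p$. It is known for the Hilbert and Riesz transforms [P], [IM], for second order Riesz transforms [GMS], and, by the recent proof of the Iwaniec conjecture [A+], for $S$. Other families have been estimated up to multiplicative constants [CDK], [BuK]. Extrapolation relates the order of growth of $\|T\|_p$ to exponential integrability, again up to constants (see [T]).

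Our goal is the sharp endpoint inequality for all operators of order zero.

\begin{de}\label{def}
An operator $T:L^2(\R^n;\R^k)\to L^2(\R^n;\R)$ has order zero if $\widehat{Tf}=m\cdot\widehat f$, where $m:\R^n\to\C^k$ is bounded, measurable, homogeneous of degree $0$, and $m(-\xi)=\overline{m(\xi)}$. We call $T$ smooth if $m\in C^\infty(\R^n\setminus\{0\})$, and trivial if $m$ is a.e.\ constant.
\end{de}

These are exactly the bounded operators that commute with translations and dilations. A smooth $T$ has the form $Tf=c\cdot f+\mathrm{p.v.}\,K*f$, where $K(x)=g(x^*)|x|^{-n}$ and $g$ is smooth with mean zero [St, Chapter III]. Throughout we write
\[
M=\|T\|_2=\supess_\xi|m(\xi)|,\qquad h(a)=\supess_\xi\big(-\re m(\xi)\cdot a\big),\quad a\in\R^k .
\]
Note that $h$ is $M$-Lipschitz and $h(0)=0$. For $\la>0$ we consider the property
\begin{equation}\label{E}\tag{$E_\la$}
\sup_{|f|\le\chi_U}\int_Ue^{\la Tf}dx<\infty,
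\end{equation}
where $U$ is a nonempty bounded open set or a cube. By scaling, the choice of $U$ is irrelevant.

Our main result is the following.

\begin{theorem}\label{T1}
Let $T$ be a nontrivial operator of order zero. Then the limit
\[
A=A(T)=\lim_{p\to\infty}\frac{\|T\|_p}p
\]
exists in $(0,\infty]$. If $0<\la\le1/A$, then for all $f\in L^1$ with $|f|\le1$ and $\int f=0$
\begin{equation}\label{main}
\int_{\R^n}\Big[(1-|f|)\,e^{\la(Tf+h(f))}-1-\la Tf\Big]dx\le0,
\end{equation}
and for all $f\in L^1$ with $|f|\le1$
\begin{equation}\label{main2}
\int_{\R^n}(1-|f|)\exp_1\big[\la|Tf|\big]dx\le4e^{4\la M}\|f\|_1 .
\end{equation}
If $\la>1/A$, then \eqref{E} and \eqref{main} are false, and so is \eqref{main2} with any constant.
\end{theorem}

For $T=\re S$ we have $h(a)=|a|$ and $A=1$, and \eqref{main} gives back \eqref{aips} with its best constant (Remark \ref{rkaips}). So \eqref{aips} is a case of an inequality which needs no complex analysis, no martingale representation and no regularity. The constant $A$ is finite, for instance, if $g\in L\log L$ (by [Se] and interpolation), or if $g$ is odd and integrable (by the method of rotations).

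The main difficulty is that the proofs for $\a>0$ rest on the O'Neil inequality, which uses only the size of the kernel. At order zero no argument of this kind can work: there are $g\in L^1$ for which $T$ is bounded on $L^p$ only when $p=2$ [GHR]. We therefore prove the inequality without computing the constant. On the torus, let $Z$ be the supremum of $\int(1-|f|)e^{\la(Tf+h(f))}$ over all $f$ with $|f|\le1$ and mean zero. Inserting rapidly oscillating copies of one function into another gives $Z^2\le Z$. Hence $Z$ is either $1$ or $\infty$ (Proposition \ref{zero}). A bound equal to $1$ survives every limit we need: $\la\uparrow1/A$, the passage from the torus to $\R^n$, and the passage from smooth to rough multipliers. The insertion argument adapts Burkholder's method of extremal functions [Bu] and Bourgain's separation of frequencies [Bo], as used in [GMS]. The form of the weight is suggested by \eqref{aips}.

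In this approach the O'Neil inequality is a consequence of the exponential inequality. Let $f^*$ be the decreasing rearrangement of $|f|$, and $f^{**}(t)=t^{-1}\int_0^tf^*$.

\begin{theorem}\label{T2}
Let $T$ be as in Theorem \ref{T1}, with $A<\infty$. Then for $f\in L^2$ and $t>0$
\begin{equation}\label{oneil}
(Tf)^{**}(t)\le A\int_t^\infty f^*(s)\frac{ds}s+(3A+5M)f^*(t)+M\Big(\frac1t\int_0^tf^*(s)^2ds\Big)^{1/2}.
\end{equation}
The coefficient of the first term cannot be lowered, even if the other two are raised. Moreover
\begin{equation}\label{Lp}
\|T\|_p\le(p+3)A+7M,\qquad p\ge3,
\end{equation}
and if $|f|\le\chi_E$ with $|E|<\infty$, then
\begin{equation}\label{weak}
|\{|Tf|>t\}|\le e^{3+(5M-t)/A}\,|E|,\qquad t\ge M .
\end{equation}
\end{theorem}

The numerical constants here do not depend on the dimension or on the multiplier. An inequality of type \eqref{oneil} for the Hilbert transform is due to O'Neil and Weiss [OW]. For general smooth kernels it was known with an unspecified leading coefficient, see [BK].

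For smooth operators we obtain the full counterpart of \eqref{qin}, with only $Tf$ on the right hand side.

\begin{theorem}\label{T3}
Let $T$ be smooth and nontrivial. Then $0<A<\infty$ and the following hold.

{\rm(a)} There is $C$ such that for all $f\in L^2$ with $|f|\le1$
\begin{equation}\label{exact}
\int_{\R^n}(1-|f|)\exp_1\big[|Tf|/A\big]dx\le C\|Tf\|_2^2 .
\end{equation}
The weight cannot be replaced by $(1-|f|)^\gamma$ with $\gamma<1$.

{\rm(b)} Let $G:[1,\infty)\to[0,\infty)$ be nondecreasing. The inequality
\begin{equation}\label{G}
\int_{\{|Tf|\ge1\}}G(|Tf|)\,dx\le C\|Tf\|_2^2
\end{equation}
holds, with some $C$, for all $f\in L^2$ with $|f|\le1$ if and only if $\int_1^\infty G(t)e^{-t/A}dt<\infty$.

{\rm(c)} $\|T\|_p=Ap+O(1)$ as $p\to\infty$.
\end{theorem}

Letting $\a\to0$ formally in \eqref{qin} produces the denominator $1+|Tf|$. By (b) this just fails, while any larger power of $|Tf|$ works. The formal limit of the exponential constant is wrong as well. From now on $A_g$ denotes \eqref{Ag} with $\a=0$.

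\begin{theorem}\label{T4}
If $T$ is smooth and nontrivial, then $A\ge A_g$. If in addition $k=1$, $n\ge2$, and $g$ is even and has a zero on $S^{n-1}$ at which its gradient does not vanish, then $A>A_g$.
\end{theorem}

Equality holds for the Hilbert transform and for $\re S$. For a Riesz transform $A=2/\pi=nA_g$ by [IM]. We do not have a closed formula for $A$ in general. Remark \ref{rksets} describes it by the same extremal problem that gives $A_g$, with balls replaced by arbitrary sets.

Theorem \ref{T1} has the following consequence, of Adachi--Tanaka type.

\begin{cor}\label{C1}
Let $T$ be as in Theorem \ref{T2}. For $0<\theta<1$ and $f\in L^1$ with $|f|\le1$,
\[
\int_{\R^n}\exp_1\big[\theta|Tf|/A\big]dx\le\frac{4e^{4M/A}}{1-\theta}\|f\|_1 .
\]
If $T$ is smooth, the order $(1-\theta)^{-1}$ is exact.
\end{cor}

Complex and matrix valued multipliers are handled through their real components. We set $A(T)=0$ for trivial $T$.

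\begin{cor}\label{C2}
Let $T:L^2(\R^n;\R^k)\to L^2(\R^n;\R^d)$ be a bounded linear operator commuting with translations and dilations, and let $A=\sup_{|e|=1}A(e\cdot T)$. Then $\|T\|_p/p\to A$ as $p\to\infty$, and if $A<\infty$ then $\|T\|_p\le Ap+O(\log p)$. The integrals $\int_Ue^{\la|Tf|}$, $|f|\le\chi_U$, are uniformly bounded if $\la<1/A$, and unbounded if $\la>1/A$.
\end{cor}

\section{The sharp maximal function and exponential integrability}

In this section $T$ is smooth, and constants may depend on $T$. Let $Q_0=[0,1)^n$, and let $u_Q$ denote the mean of $u$ on a cube $Q$. We recall two standard estimates. They follow by splitting a function into its parts inside and outside $3Q$, and using the $L^2$ bound for the first part and $|\nabla K|\le C|x|^{-n-1}$ for the second. For $\phi\in L^2$,
\begin{equation}\label{cz1}
\av Q|T\phi-(T\phi)_Q|\le C\sum_{j\ge0}2^{-j}\Big(\av{2^jQ}|\phi|^2\Big)^{1/2}.
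\end{equation}
For $f\in L^2$ with $|f|\le1$,
\begin{equation}\label{cz2}
|Tf-(Tf)_Q-T(f\chi_{3Q})|\le C\quad\text{a.e. on }Q .
\end{equation}
In particular $\|Tf\|_{BMO}\le C$ when $|f|\le1$.

For $D\in L^1(Q_0)$ let $D^\sharp(x)=\sup\av Q|D-D_Q|$, where the supremum is over cubes with $x\in Q\subseteq Q_0$. By [BS, Chapter 5, Theorem 7.3], $D^{**}(t)-D^*(t)\le C(D^\sharp)^*(t)$ for $0<t<1/6$. Since $-t\,(D^{**})'(t)=D^{**}(t)-D^*(t)$, integration and Hardy's inequality give the Fefferman--Stein inequality with a constant linear in $p$:
\begin{equation}\label{FS}
\|D\|_{L^p(Q_0)}\le 6\|D\|_{L^1(Q_0)}+Cp\,\|D^\sharp\|_{L^p(Q_0)},\qquad p\ge2 .
\end{equation}

The next lemma turns an $L^p$ bound into an exponential bound with no loss in the leading term. The reason is that $\mu T(fe^{\mu Tf})$ is close to $e^{\mu Tf}$ for small $\mu$.

\begin{lemma}\label{L1}
There is $C_1=C_1(T)$ such that \eqref{E} holds whenever
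\[
\la\|T\|_p+C_1\la^2<p\qquad\text{for some }p\ge\max\{2,C_1\la\}.
\]
\end{lemma}

\begin{proof}
By Fatou's lemma it suffices to consider smooth $f$ supported in $Q_0$ with $|f|\le1$. Then $u=Tf$ is bounded. Put
\[
\mu=\la/p\le1/C_1,\qquad w=e^{\mu u},\qquad D=\mu T(fw)-w .
\]
Fix a cube $Q\subseteq Q_0$ and let $w_0=e^{\mu u_Q}$. Then
\[
D=\mu T\big(f(w-w_0)\big)-w_0\exp_1[\mu(u-u_Q)]+w_0(\mu u_Q-1).
\]
We use the John--Nirenberg inequality, the bound $|u_{2^jQ}-u_Q|\le Cj$, and the inequalities $|e^s-1|\le|s|e^{|s|}$ and $0\le\exp_1(s)\le s^2e^{|s|}$. If $C_1$ is large enough they give
\[
\av Q\exp_1[\mu(u-u_Q)]\le C\mu^2,\qquad
\Big(\av{2^jQ}|w-w_0|^2\Big)^{1/2}\le C\mu w_0(1+j)\Big(\frac32\Big)^j .
\]
By \eqref{cz1} and Jensen's inequality,
\[
\av Q|D-D_Q|\le C\mu^2w_0\le C\mu^2w_Q .
\]
Hence $\|D^\sharp\|_p\le C\mu^2\|w\|_p$ by the maximal theorem, where norms of functions are now taken on $Q_0$. Since $|u_{Q_0}|\le M$, the John--Nirenberg inequality also gives $\|w\|_2\le C$, so that $\|D\|_1\le C$. From \eqref{FS} we obtain
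\[
\|w\|_p\le\mu\|T\|_p\|w\|_p+\|D\|_p\le\frac{\la\|T\|_p+C\la^2}p\,\|w\|_p+C .
\]
If $C_1\ge C$ the first term can be absorbed. This bounds $\|w\|_p^p=\int_{Q_0}e^{\la Tf}$ independently of $f$.
\end{proof}

\section{A zero--one law on the torus}

In this section $T$ is again smooth. It acts on functions on $\T^n=\R^n/\Z^n$ by multiplying the Fourier coefficient at $l\ne0$ by $m(l)$, and by annihilating constants. We identify $\T^n$ with $Q_0$.

\begin{lemma}\label{L2}
Let $E\subseteq Q_0$ be measurable and let $\psi\in L^2(\T^n;\R^k)$ have mean zero. Then, as the integer $N$ tends to infinity,
\[
T\big(\chi_E\,\psi(N\cdot)\big)-\chi_E\,(T\psi)(N\cdot)\to0\quad\text{in }L^2 .
\]
The first $T$ may be taken either on $\T^n$ or on $\R^n$.
\end{lemma}

\begin{proof}
Both terms have norm at most $M\|\psi\|_2$. By linearity and density we may therefore take $\psi=ve^{2\pi il\cdot x}$ with $l\ne0$, $v\in\C^k$. On $\R^n$ the squared norm of the difference is
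\[
\int\big|(m(\xi+Nl)-m(l))\cdot v\big|^2\,|\widehat{\chi_E}(\xi)|^2d\xi,
\]
and on $\T^n$ it is the corresponding sum. Since $m(\xi+Nl)=m(l+\xi/N)\to m(l)$, dominated convergence applies.
\end{proof}

Fix $\la>0$. For $a\in\R^k$ with $|a|\le1$, and for $f:\T^n\to\R^k$ with $|f|\le1$, define
\[
W(a)=(1-|a|)e^{\la h(a)},\qquad I(f)=\int_{\T^n}W(f)e^{\la Tf},
\]
\[
b(a)=\sup\Big\{I(f):\ |f|\le1,\ \int_{\T^n}f=a\Big\}\in[0,\infty].
\]

\begin{lemma}\label{L3}
If $f$ is a simple function on $\T^n$ with $|f|\le1$, and its mean $a$ satisfies $|a|<1$, then
\[
\int_{\T^n}b(f)\,e^{\la Tf}\le b(a).
\]
\end{lemma}

\begin{proof}
Write $f=\sum_ia_i\chi_{E_i}$, where the $E_i$ partition $\T^n$. For each $i$ choose $f_i$ with $|f_i|\le1$ and mean $a_i$. Put
\[
F_N=\sum_i\chi_{E_i}f_i(N\cdot),\qquad v_N=Tf+\sum_i\chi_{E_i}(Tf_i)(N\cdot).
\]
By Lemma \ref{L2} applied to $f_i-a_i$, we have $TF_N-v_N\to0$ in $L^2$. Also $\int F_N\to a$. Since $|a|<1$, there are numbers $\delta_N\to0$ and vectors $c_N$ with $|c_N|\le1$ such that $\widetilde F_N=(1-\delta_N)F_N+\delta_Nc_N$ has mean exactly $a$. Then $|\widetilde F_N|\le1$, $\widetilde F_N-F_N\to0$ uniformly, and $T\widetilde F_N-v_N\to0$ in $L^2$.

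The function $e_R(s)=e^{\la\min\{s,R\}}$ is bounded and Lipschitz, and $e_{2R}(s+t)\ge e_R(s)e_R(t)$. The weight $W$ is Lipschitz too. Therefore
\begin{align*}
b(a)&\ge\limsup_N\int W(\widetilde F_N)\,e_{2R}(T\widetilde F_N)=\limsup_N\int W(F_N)\,e_{2R}(v_N)\\
&\ge\lim_N\sum_i\int_{E_i}e_R(Tf)(x)\,\big[W(f_i)e_R(Tf_i)\big](Nx)\,dx\\
&=\sum_i\int_{E_i}e_R(Tf)\int_{\T^n}W(f_i)e_R(Tf_i).
\end{align*}
Let $R\to\infty$ and take the supremum over each $f_i$.
\end{proof}

\begin{prop}\label{zero}
If $T$ is smooth and satisfies \eqref{E}, then $I(f)\le1$ for every $f$ on $\T^n$ with $|f|\le1$ and mean zero.
\end{prop}

\begin{proof}
Let $Z=b(0)$. Clearly $Z\ge I(0)=1$. If $f$ has mean zero and $|f|\le1$, then Lemma \ref{L2} on $\R^n$ gives
\[
\int_{\T^n}e_R(Tf)=\lim_N\int_{Q_0}e_R\big(T(\chi_{Q_0}f(N\cdot))\big).
\]
By \eqref{E} this is bounded independently of $f$ and $R$. Hence $Z<\infty$.

We claim that
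\begin{equation}\label{harn}
b(a)\ge Z\,W(a),\qquad|a|\le1 .
\end{equation}
We may assume $0<|a|<1$. Fix $l\in\Z^n\setminus\{0\}$, and let $\Sigma$ be the set of $x\in\T^n$ for which the fractional part of $l\cdot x$ is less than $|a|$. The function $f=(a/|a|)\chi_\Sigma$ has mean $a$. The Fourier coefficients of $\chi_\Sigma$ are supported on the multiples of $l$. If $c_j$ is the coefficient at $jl$, then $|c_{-j}|=|c_j|$ and $\sum_{j\ne0}|c_j|^2=|a|(1-|a|)$. Hence
\[
\int_{\Sigma^c}Tf=-\int_\Sigma Tf=-\sum_{j\ne0}|c_j|^2\,m(jl)\cdot\frac a{|a|}=-(1-|a|)\re m(l)\cdot a .
\]
Now $f=0$ on $\Sigma^c$ and $|\Sigma^c|=1-|a|$. By Lemma \ref{L3} and Jensen's inequality,
\[
b(a)\ge Z\int_{\Sigma^c}e^{\la Tf}\ge Z(1-|a|)e^{-\la\re m(l)\cdot a}.
\]
The directions of the vectors $l$ are dense and $m$ is continuous, so \eqref{harn} follows.

For a simple $f$ with $|f|\le1$ and mean zero, \eqref{harn} and Lemma \ref{L3} give
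\[
Z\,I(f)\le\int_{\T^n}b(f)e^{\la Tf}\le Z .
\]
Since $1\le Z<\infty$, we get $I(f)\le1$. For general $f$, apply this to its dyadic conditional expectations and use Fatou's lemma.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}

We keep the notation $W$, now for any $T$ of order zero. Since $|h(a)|\le M|a|$,
\begin{equation}\label{Wb}
W(a)\ge(1-|a|)e^{-\la M},\qquad|1-W(a)|\le e^{2\la M}|a| .
\end{equation}
The identity $We^s-1-s=W\exp_1(s)-(1-W)(1+s)$ shows that \eqref{main} is the same as
\begin{equation}\label{P}
\int_{\R^n}W(f)\exp_1[\la Tf]\le\int_{\R^n}(1-W(f))(1+\la Tf).
\end{equation}
The left integrand is nonnegative and the right one is integrable. We say that $T$ has property $(P_\la)$ if \eqref{P} holds for all $f\in L^1$ with $|f|\le1$ and $\int f=0$.

Inequality \eqref{P} is stable under limits. Indeed, suppose that $T_j\to T$ strongly on $L^2$, with $\|T_j\|_2\le M$ and $h_j\to h$ pointwise. Suppose also that $\la_j\to\la$ and that $f_j\to f$ in $L^1$ with $|f_j|\le1$. The weights $W_j$ are uniformly Lipschitz and equal $1$ at the origin, so $1-W_j(f_j)\to1-W(f)$ in $L^1$ and in $L^2$. Thus the right hand sides of \eqref{P} converge, and Fatou's lemma applies on the left.

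\begin{lemma}\label{L4}
If $T$ is smooth, then \eqref{E} implies $(P_\la)$.
\end{lemma}

\begin{proof}
By stability we may take $f\in C_c^\infty$ with $|f|\le1$ and $\int f=0$. Let $L$ be so large that $f$ is supported in $Q_L=[-L/2,L/2)^n$. Apply Proposition \ref{zero} to the periodization of $f(L\cdot)$ and rescale. This gives
\[
\int_{Q_L}W(f)e^{\la u_L}\le|Q_L|,\qquad u_L(x)=L^{-n}\sum_{l\ne0}m(l/L)\cdot\widehat f(l/L)\,e^{2\pi il\cdot x/L}.
\]
Since $\int_{Q_L}u_L=0$, this can be written as
\[
\int_{Q_L}W(f)\exp_1[\la u_L]\le\int(1-W(f))(1+\la u_L).
\]
The Riemann sums $u_L$ converge to $Tf$ locally uniformly, and $1-W(f)$ has compact support. Fatou's lemma gives \eqref{P}.
\end{proof}

\begin{lemma}\label{L5}
Let $T$ have order zero. If \eqref{E} holds, or if $\liminf_{p\to\infty}\|T\|_p/p<1/\la$, then $T$ has property $(P_\la)$.
\end{lemma}

\begin{proof}
If $n=1$ every $T$ is smooth, and we put $T_\e=T$. If $n\ge2$, take a smooth nonnegative approximate identity $\varphi_\e$ on $SO(n)$, and define
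\[
m_\e(\xi)=\int m(\rho\xi)\varphi_\e(\rho)\,d\rho,\qquad T_\e f=\int\big(T(f\circ\rho^{-1})\big)\circ\rho\ \varphi_\e(\rho)\,d\rho .
\]
Then $T_\e$ is smooth, with multiplier $m_\e$, and $\|T_\e\|_p\le\|T\|_p$ for all $p$. We have $m_\e\to m$ in $L^2(S^{n-1})$, so $T_\e\to T$ strongly on $L^2$. This convergence and the inequality $h_\e\le h$ also give $h_\e\to h$.

Under either hypothesis $T_\e$ satisfies \eqref{E}. In the first case, use Jensen's inequality with $U$ a ball centered at $0$. In the second, use Lemma \ref{L1} with a suitable large $p$ depending on $\e$. By Lemma \ref{L4}, $T_\e$ has property $(P_\la)$. By stability, so does $T$.
\end{proof}

\begin{lemma}\label{L6}
Property $(P_\la)$ implies \eqref{main2}. It also implies \eqref{oneil}, \eqref{Lp} and \eqref{weak} with $1/\la$ in place of $A$, and the estimate
\begin{equation}\label{restr}
\av F|Tf|\le\frac1\la\Big(\log\frac{|E|}{|F|}+3\Big)+5M,\qquad|f|\le\chi_E,\quad0<|F|\le|E|<\infty .
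\end{equation}
\end{lemma}

\begin{proof}
{\it Proof of \eqref{main2}.} If $f$ has mean zero, then \eqref{Wb} and \eqref{P} give
\[
\int(1-|f|)\exp_1[\la Tf]\le e^{3\la M}\big(\|f\|_1+\la M\|f\|_2^2\big)\le e^{4\la M}\|f\|_1 .
\]
For general $f$, let $f_R$ equal $f$ on $\{|x|<R\}$ and $0$ on $\{|x|>2R\}$. On the remaining annulus let it be the constant that makes $\int f_R=0$. Then $|f_R|\le1$ for large $R$, $\|f_R\|_1\le2\|f\|_1$, and $f_R\to f$ in $L^2$. So the last inequality holds for $f$ with an extra factor $2$. Adding the inequalities for $f$ and $-f$ gives \eqref{main2}.

{\it Proof of \eqref{restr}.} Let $\phi=f\chi_{F^c}$, so that $1-|\phi|=1$ on $F$. Since $e^s\le2\exp_1(s)+2$, inequality \eqref{main2} yields
\[
\int_Fe^{\la|T\phi|}\le8e^{4\la M}|E|+2|F|\le10e^{4\la M}|E| .
\]
By Jensen's inequality the mean of $|T\phi|$ on $F$ is at most $\la^{-1}\log(10|E|/|F|)+4M$. By the $L^2$ bound the mean of $|T(f\chi_F)|$ on $F$ is at most $M$.

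{\it Proof of \eqref{weak}.} For $t\ge M$ the set $F=\{|Tf|>t\}$ has $|F|\le|E|$, by Chebyshev's inequality. Apply \eqref{restr} to this set.

{\it Proof of \eqref{oneil}.} Let $|F|=t$ and $\sigma=f^*(t)$. Write
\[
f=f'+\int_0^\sigma f_s\,ds,\qquad f'=(|f|-\sigma)_+\frac f{|f|},\qquad f_s=\frac f{|f|}\chi_{\{|f|>s\}},
\]
where the integral converges in $L^2$ as an improper integral at $0$. The mean of $|Tf'|$ on $F$ is at most $Mt^{-1/2}\|f'\|_2$, which is bounded by the last term of \eqref{oneil}. For $0<s<\sigma$ the number $d(s)=|\{|f|>s\}|$ is larger than $t$, so \eqref{restr} applies to $f_s$. Integrate in $s$ and use
\[
\int_0^\sigma\log\frac{d(s)}t\,ds=\int_t^\infty\big|\{0<s<\sigma:d(s)>r\}\big|\frac{dr}r=\int_t^\infty f^*(r)\frac{dr}r .
\]
The supremum over $F$ gives \eqref{oneil}.

{\it Proof of \eqref{Lp}.} By Hardy's inequalities,
\[
\Big\|\int_t^\infty f^*(s)\frac{ds}s\Big\|_p\le p\|f\|_p,\qquad
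\Big\|\Big(\frac1t\int_0^t(f^*)^2\Big)^{1/2}\Big\|_p\le\Big(\frac p{p-2}\Big)^{1/2}\|f\|_p .
\]
The last constant is less than $2$ for $p\ge3$, so \eqref{Lp} follows from \eqref{oneil}.
\end{proof}

We can now prove the two theorems. Let $A=\liminf_{p\to\infty}\|T\|_p/p$. If $A=\infty$ the limit exists. If $A<\infty$, then for every $\la<1/A$ Lemmas \ref{L5} and \ref{L6} give
\[
\|T\|_p\le(p+3)/\la+7M,\qquad p\ge3 .
\]
So the limit exists in this case too.

Suppose that $A=0$. Then $\|T\|_p\le7M$ for all $p\ge3$, and hence the adjoint of $T$ is bounded on $L^1$. So $m$ is the Fourier transform of a finite measure. Being continuous and homogeneous of degree $0$, it is constant, which we excluded. Thus $A>0$.

If $A<\infty$, property $(P_\la)$ holds for $\la<1/A$, and by stability for $\la=1/A$. This proves \eqref{main}. Lemma \ref{L6} then gives \eqref{main2} and \eqref{oneil}--\eqref{weak}.

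Conversely, \eqref{E} implies \eqref{main} by Lemma \ref{L5}, and \eqref{main} implies $A\le1/\la$ by Lemma \ref{L6}. If \eqref{main2} holds with some constant, then applying it to $\theta f$ gives $(E_{\theta\la})$ for all $\theta<1$, so again $A\le1/\la$. Finally, \eqref{oneil} with a leading coefficient $A'$, and any other two coefficients, implies $\|T\|_p\le A'p+O(1)$. Hence $A'\ge A$.\hfill$\square$

\begin{rk}\label{rkaips}
Let $T=\re S$, with $\C=\R^2$. Then $h(a)=|a|$ and $A_g=1$. By [As], \eqref{E} holds for $\la<1$, so $A=1$ by Theorems \ref{T1} and \ref{T4}. For $\la=1$ we have $1-W(a)=O(|a|^2)$. Passing to the limit in \eqref{P} along the functions $f_R$ above therefore removes the condition $\int f=0$. If $|f|\le\chi_{\mathbb D}$, the integrand in \eqref{main} is nonnegative outside $\mathbb D$. Also $\int_{\mathbb D}Sf=\int fS\chi_{\mathbb D}=0$. This gives \eqref{aips}.
\end{rk}

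\section{Proof of the inequalities in Theorem \ref{T3}}

From now until the end of Section 7, $T$ is smooth and nontrivial, and constants may depend on $T$. By the John--Nirenberg inequality \eqref{E} holds for small $\la$, so $0<A<\infty$ by Theorem \ref{T1}.

Let $f\in L^2$ with $|f|\le1$, and let $u=Tf$. Consider the maximal dyadic cubes $Q$ on which the mean of $|u|$ exceeds $1/2$. They are disjoint and satisfy
\[
\sum|Q|\le4\|u\|_2^2,\qquad|u_Q|\le2^{n-1}.
\]
Outside their union $|u|\le1/2$ a.e., so the integrand in \eqref{exact} is at most $Cu^2$ there. On each $Q$, \eqref{cz2} gives
\[
|u|\le|T(f\chi_{3Q})|+C .
\]
Applying \eqref{main2} to $f\chi_{3Q}$ with $\la=1/A$, we get $\int_Q(1-|f|)e^{|u|/A}\le C|Q|$. Summing over $Q$ proves \eqref{exact}.

If we apply \eqref{weak} instead, the same argument gives
\[
|\{|u|>t\}|\le Ce^{-t/A}\|u\|_2^2,\qquad t\ge1/2 .
\]
Consequently
\[
\int_{\{|u|\ge1\}}G(|u|)\le\sum_{j\ge1}G(j+1)\,\big|\{|u|>j-\tfrac12\}\big|\le C\|u\|_2^2\int_1^\infty G(t)e^{-t/A}dt .
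\]
This is the sufficiency in (b). The upper bound in (c) is \eqref{Lp}.\hfill$\square$

\section{Proofs of the sharpness statements in Theorem \ref{T3}}

We start with the lower bound in (c). If $1/A<\la\le2/A$, then \eqref{E} is false. By Lemma \ref{L1}, $\la\|T\|_p+C_1\la^2\ge p$ for all $p\ge\max\{2,2C_1/A\}$. Letting $\la\downarrow1/A$ gives
\[
\|T\|_p\ge Ap-C_1/A
\]
for these $p$.

For the other statements we need functions that are extremal at all levels at once.

\begin{lemma}\label{L7}
There is $c>0$ such that for every $L>0$ some $f_L$ with $|f_L|\le\chi_{Q_0}$ satisfies
\[
|\{x\in Q_0:Tf_L(x)>s\}|\ge ce^{-s/A},\qquad0\le s\le L .
\]
\end{lemma}

\begin{proof}
For $|f|\le\chi_{Q_0}$ let $u=Tf$ and $d_f(s)=|\{x\in Q_0:u(x)>s\}|$. Let $\Phi(s)=\sup_fd_f(s)$. We first show that there are constants $C_2,C_3$ with
\begin{equation}\label{sub}
d_f(s+t+C_2)\le C_3\,\Phi(t)\,d_f(s),\qquad s,t\ge0 .
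\end{equation}
Choose $\beta\ge M$, independent of $f$, so that the mean oscillation of $u$ on every cube is at most $\beta$. Consider the maximal dyadic subcubes $Q$ of $Q_0$ with $u_Q>s+2\beta$. They are proper subcubes, since $u_{Q_0}\le M$, and so $u_Q\le s+(2+2^n)\beta$. Outside their union $u\le s+2\beta$ a.e.\ in $Q_0$. By Chebyshev's inequality $u>s$ on at least half of each $Q$, whence $\sum|Q|\le2d_f(s)$. By \eqref{cz2} there is $C_2\ge2\beta$ such that
\[
u\le T(f\chi_{3Q})+s+C_2\quad\text{a.e. on }Q .
\]
By scaling, $T(f\chi_{3Q})>t$ on a subset of $3Q$ of measure at most $3^n|Q|\Phi(t)$. Summing over $Q$ gives \eqref{sub} with $C_3=2\cdot3^n$.

Iterating \eqref{sub} we find $\Phi(j(t+C_2))\le(C_3\Phi(t))^j$ for all $j\ge1$. If $C_3\Phi(t)<e^{-(t+C_2)/A}$ for one value of $t$, then \eqref{E} would hold for some $\la>1/A$, contrary to Theorem \ref{T1}. Together with \eqref{weak} this shows that
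\[
c_0e^{-t/A}\le\Phi(t)\le Ce^{-t/A},\qquad t\ge0,
\]
for some $c_0>0$. Choose $f_L$ with $d_{f_L}(L+C_2)\ge\frac12c_0e^{-(L+C_2)/A}$, and apply \eqref{sub} with $t=L-s$.
\end{proof}

By Lemma \ref{L7}, every nondecreasing $G\ge0$ on $[0,\infty)$ satisfies
\begin{equation}\label{low}
\int_{Q_0}G(|Tf_L|)\,dx\ge\frac cA\int_0^LG(s)e^{-s/A}ds,
\end{equation}
while $\|f_L\|_1\le1$ and $\|Tf_L\|_2\le M$. Extending the function $G$ of (b) by zero to $[0,1)$ and letting $L\to\infty$, we obtain the necessity in (b).

Next take $G(s)=\exp_1[\theta s/A]$ with $0<\theta<1$. Then \eqref{low} gives
\begin{equation}\label{low2}
\liminf_{L\to\infty}\int_{Q_0}\exp_1\big[\theta|Tf_L|/A\big]dx\ge\frac{c\,\theta^2}{1-\theta}.
\end{equation}
Suppose that \eqref{exact} held with the weight $(1-|f|)^\gamma$, where we may assume $0\le\gamma<1$. Applied to $\theta f_L$, it would bound the integrals in \eqref{low2} by $C(1-\theta)^{-\gamma}$. This is impossible for $\theta$ close to $1$.\hfill$\square$

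\begin{rk}\label{rksets}
Let $T^*$ be the adjoint of $T$. We have $\|T^*\chi_F\|_{L^1(Q_0)}=\sup\int_FTf$, the supremum being over $|f|\le\chi_{Q_0}$. Hence \eqref{restr} and Lemma \ref{L7} give, as $\delta\to0$,
\[
\sup_{F\subseteq Q_0,\ |F|=\delta}\|T^*\chi_F\|_{L^1(Q_0)}=A\,\delta\log\frac1\delta+O(\delta).
\]
If $F$ is a ball at the center of $Q_0$, the same norm equals $A_g\delta\log(1/\delta)+O(\delta)$. So $A>A_g$ means that concentration at a point is not extremal.
\end{rk}

\section{Proof of Theorem \ref{T4}}

Let $\kappa=\int_{S^{n-1}}|g|=nA_g$. Suppose that $|f|\le1$, that $f$ has compact support, and that $f=0$ on $B(z,\e)$. Then the gradient bound on $K$ gives
\begin{equation}\label{pt}
Tf(x)=\int K(z-y)\cdot f(y)\,dy+O(1),\qquad|x-z|<\e/2 .
\end{equation}

We first use the usual test function. Let $f(y)=K(-y)/|K(-y)|$ where $\e<|y|<1$ and $K(-y)\ne0$, and $f=0$ elsewhere. Then $Tf\ge\kappa\log(1/\e)-C$ on $B(0,\e/2)$. By \eqref{weak}, $\e^n\le C\e^{\kappa/A}$ for all small $\e$. Hence $A\ge\kappa/n=A_g$.

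Now let $g$ be real and even, and let $\omega\in S^{n-1}$ satisfy $K(\omega)=0$ and $\nu=\nabla K(\omega)\ne0$. Near the ray through $\omega$ the kernel is small. We can therefore place many more singularities there at a bounded total cost. Let $0<\delta<1/4$ and $J=\lfloor\delta^{-n-1}\rfloor$. For $1\le j\le J$ put
\[
r_j=4^{-j},\qquad z_j=r_j\omega,\qquad B_j=B(z_j,\delta r_j).
\]
For $0<\e<\delta r_J$ define
\[
f(y)=\begin{cases}
\sgn K(y-z_j)&\text{if }\e<|y-z_j|<\delta r_j\text{ for some }j,\\
\sgn K(y)&\text{if }|y|<1\text{ and }y\notin\bigcup_jB_j,\\
0&\text{otherwise.}
\end{cases}
\]
We split $\int K(z_j-y)f(y)\,dy$ into four parts. All constants are independent of $j$, $\delta$ and $\e$.

(i) The ball $B_j$ contributes $\kappa\log(\delta r_j/\e)$.

(ii) The annulus $\delta r_j\le|y-z_j|<r_j/2$ meets no other $B_i$. It contributes
\[
\int_{\delta<|z|<1/2}K(z)\sgn K(\omega+z)\,dz .
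\]
Here $\sgn K(\omega+z)=\sgn(\nu\cdot z)$ unless $|\nu\cdot z|\le C|z|^2$. The exceptional set occupies a fraction $O(\rho)$ of the sphere $|z|=\rho$, so its contribution is $O(1)$. The function $K(z)\sgn(\nu\cdot z)$ is odd and has integral zero. Hence this part is $O(1)$.

(iii) The set where $|y-z_j|\ge r_j/2$ and $|y|\le2r_j$ contributes $O(1)$.

(iv) On $2r_j<|y|<1$ we may replace $K(z_j-y)$ by $K(y)$, with a total error $O(1)$. Since $|K|\le C\delta r_i^{-n}$ on $B_i$, this part is at least
\[
\kappa\log\frac1{r_j}-C-2\sum_{i=1}^J\int_{B_i}|K|\ \ge\ \kappa\log\frac1{r_j}-C-CJ\delta^{n+1}\ \ge\ \kappa\log\frac1{r_j}-C .
\]

By \eqref{pt}, $Tf\ge\kappa\log(\delta/\e)-C$ on $J$ disjoint balls of radius $\e/2$. For small $\e$, \eqref{weak} then gives
\[
J\e^n\le C(\e/\delta)^{\kappa/A}.
\]
If $A=A_g$ this says that $J\delta^n\le C$, which is false for small $\delta$. Hence $A>A_g$.\hfill$\square$

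\section{Proof of Corollaries \ref{C1} and \ref{C2}}

For Corollary \ref{C1}, apply \eqref{main2} with $\la=1/A$ to $\theta f$, and note that $1-|\theta f|\ge1-\theta$. The order is exact by \eqref{low2}.

For Corollary \ref{C2}, each $e\cdot T$ has order zero and $\|e\cdot T\|_p\le\|T\|_p$. Hence $\liminf\|T\|_p/p\ge A$. By Theorem \ref{T1} the exponential integrals are unbounded for $\la>1/A$.

Now suppose $A<\infty$. For $0<\eta<1$ there is an $\eta$-net $\mathcal N$ in $S^{d-1}$ with at most $(3/\eta)^d$ points, and
\[
|v|\le(1-\eta)^{-1}\max_{e\in\mathcal N}|e\cdot v|,\qquad v\in\R^d .
\]
Taking $\eta=1/p$ and applying \eqref{Lp} to each $e\cdot T$, we obtain
\[
\|T\|_p\le\frac p{p-1}(3p)^{d/p}\big((p+3)A+7\|T\|_2\big)=Ap+O(\log p).
\]
If $\la<1/A$, choose $\eta$ with $\la/(1-\eta)<1/A$ and apply \eqref{weak} to each $e\cdot T$, $e\in\mathcal N$. This bounds $\int_Ue^{\la|Tf|}$ uniformly. In both steps a trivial component satisfies $|e\cdot Tf|\le\|T\|_2|f|$, which suffices.\hfill$\square$

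\end{document}
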